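# Finding a Cycle with Few Colors is Polynomial in Minor-Free Graphs and W[1]-Hard in General

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph with colored edges and an integer $k$, is there a cycle on which at most $k$ colors appear? This problem, Hedge Minimum Cycle, can be solved in time $n^{O(\log k)}$, as shown by Fomin, Golovach, Korhonen, Lokshtanov and Stamoulis (SODA 2023). They asked whether it is solvable in polynomial time, or at least fixed-parameter tractable. We settle both questions on every minor-closed class of graphs. If the class excludes some minor, then there is a deterministic polynomial-time algorithm. On the class of all graphs the problem is W[1]-hard, and running time $f(k)n^{o(\log k/\log\log k)}$ would contradict the Exponential Time Hypothesis.

## 1 Introduction

In the Hedge Minimum Cycle problem the input is an undirected graph with colored edges, and the task is to find a cycle with as few distinct colors as possible. A color, also called a *hedge*, is paid for only once, however often the cycle uses it. Such colors model resources or risks shared by several links of a network [4], and the problem is also known as Colored Cycle [2]. Throughout, $n$ is the size of the input and $k$ is the allowed number of colors.

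The corresponding problem for $s$-$t$ paths is NP-hard [2], but cycles behave differently. Fomin et al. [8] gave an $n^{O(\log k)}$ time algorithm that works for all integer monotone submodular costs. They proved it optimal when the cost is given by an oracle, but that proof does not apply to explicit colors. They named the complexity of Hedge Minimum Cycle as their main open question about cycles, and asked in particular whether it is fixed-parameter tractable (FPT). We prove the following dichotomy.

**Theorem 1.1.** *For every fixed $h$, Hedge Minimum Cycle has a deterministic polynomial-time algorithm on $K_h$-minor-free multigraphs.*

**Theorem 1.2.** *Hedge Minimum Cycle is W[1]-hard parameterized by $k$, even on simple graphs of maximum degree three. Assuming the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)n^{o(\log k/\log\log k)}$ for any computable $f$, nor in time $n^{o(\sqrt{\log n/\log\log n})}$.*

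Thus the exponent $O(\log k)$ of [8] is optimal up to a factor $\log\log k$. In terms of $n$ alone, a gap to their $n^{O(\log n)}$ bound remains.

Our algorithm answers two further questions of [8]. In Hedge Cut one seeks the fewest colors whose deletion disconnects the graph. In Wide Family Hitting one is given set families $\mathcal F_1,\dots,\mathcal F_m$ such that any two distinct sets of the same family have a union of size more than $k$. The task is to pick one set from each family so that their union has size at most $k$.

**Corollary 1.3.** *Hedge Cut on planar multigraphs and Wide Family Hitting are solvable in polynomial time.*

**Related Work on Colored Paths and Cuts, and Barriers to Reusing It.** The best previous algorithms for Wide Family Hitting take time $n^{O(\log k)}$ and $2^{O(k\log k)}n^{O(1)}$ [8]. Hedge Cut has a randomized quasi-polynomial algorithm [11] and a randomized FPT algorithm [7]. By duality the latter also finds cycles in planar graphs, and Theorem 1.2 shows that this does not extend to all graphs unless FPT = W[1]. Jaffke et al. [12] proved a quasi-polynomial lower bound for Hedge Cut under ETH, but their graphs are not planar, so it does not transfer to cycles. On *simple* planar graphs Hedge Cut was known to be polynomial [16]. There the optimum is at most five, whereas for multigraphs it is unbounded.

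Our starting point is the FPT algorithm of Eiben and Lokshtanov [6] for $s$-$t$ paths with few colors in planar graphs in which every color is connected. Their idea is to grow the color sets of path prefixes in rounds, and to keep these families small by using the structure of many paths with common endpoints in a planar graph. We follow this plan. However, their structural lemma needs connected colors, and ours are arbitrary. The role of connectivity is taken by the fact that, until a solution is found, any two paths with common endpoints together use many colors.

### 1.1 Overview of the Algorithm and the Reduction

As in [6], round $i$ extends each stored color set by the colors of one edge and then discards irrelevant sets. For us a set is irrelevant if it is not the color set of a path. The work lies in proving that only polynomially many sets remain. We do so by deleting one color at a time and tracking a potential, in the spirit of counting minimum cuts by random contraction [7, 11, 13]. The potential decreases quickly because few paths with common endpoints can each avoid a large part of one set of colors.

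The reduction builds graphs on which these families are large. The colors form levels of geometrically growing weight, and each level has a gadget that a cheap cycle can cross only by choosing several vertices of a clique. A gadget that remembered these choices would be too large to nest. Instead, all gadgets share two small stacks, which they use and then restore. Reusing occupied memory in this way is the idea of catalytic computation [3].

## 2 Preliminaries

**Graphs.** Graphs may have loops and parallel edges, which count as cycles. The *cycle rank* $\rho(F)$ of a graph or edge set $F$ is the minimum number of edges whose deletion leaves a forest. Deleting an edge of a cycle lowers it by one.

**Parameterized Complexity.** We use the terminology of [5]. Multicolored Clique asks for a clique with one vertex in each of $t$ given classes of size $\Delta$. It is W[1]-hard parameterized by $t$, and under ETH it has no $f(t)\Delta^{o(t)}$ time algorithm. Under ETH, 3-Coloring on $N$ vertices has no $2^{o(N)}$ time algorithm [5, Chapters 13 and 14].

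**Colored Graphs.** We allow each edge $e$ to carry a set $\chi(e)\subseteq C$ of colors, possibly empty. For a subgraph $F$, let $\chi(F)$ be the union of the sets on its edges. We say that $F$ *misses* the colors outside $\chi(F)$, and that $F$ is *$k$-valid* if $|\chi(F)|\le k$. A graph is *$k$-acyclic* if it has no $k$-valid cycle. The graph $G[S]$ keeps the edges with $\chi(e)\subseteq S$, and $G-x$ keeps the edges that miss the color $x$.

To *reduce* a graph, apply two rules exhaustively. Delete any vertex of degree at most one. Suppress any vertex incident with exactly two edges, neither of them a loop, and give the new edge the colors of both. The result is a minor of the original graph, and each of its edges stands for a path or cycle of the original, called a *thread*.

Reducing preserves the cycles, their color sets, and the cycle rank after the deletion of any set of colors. Every component of a reduced graph $G$ is a single loop or has minimum degree at least three, so $|E(G)|\le3\rho(G)$.

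Fix $h\ge4$. We need the following version of Frederickson's divisions [9].

**Lemma 2.1.** *There is a positive integer $\alpha=\alpha(h)$ with the following property. For every reduced $K_h$-minor-free graph $G$ and integer $M\ge1$, the set $E(G)$ can be partitioned into pieces $E_i$ of at most $M$ edges such that every $F\subseteq E(G)$ satisfies*
$$\rho(F)\le\sum_i\rho(F\cap E_i)+\alpha\rho(G)/\sqrt M .$$

*Proof.* By [1], an $N$-vertex $K_h$-minor-free graph with nonnegative vertex weights has a separation of order at most $h^{3/2}\sqrt N$ with at most $2/3$ of the weight strictly on either side. Given a set of $m\ge2$ edges, subdivide each twice, put weight one on one new vertex per edge, and take such a separation. Assign each edge to the side of its weighted vertex. Edges whose weighted vertex is in the separator go one by one to the currently smaller side. Both parts have at most $2m/3$ edges, and they share $O(\sqrt m)$ vertices.

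Identifying two vertices raises the cycle rank by at most one. Hence splitting $F$ between the two parts loses $O(\sqrt m)$ rank, which is $O(1/\sqrt m)$ per edge. Recurse on the parts with more than $M$ edges. The parts containing a given edge shrink geometrically, so that edge is charged $O(1/\sqrt M)$ in total. There are at most $3\rho(G)$ edges. ∎

Put $b=4\alpha^2$. For $M=b$ the ranks of the pieces sum to at least $\rho(G)/2$, and each is at most $b$. This gives a form of Thomassen's girth bound [15].

**Observation 2.2.** *A reduced $K_h$-minor-free graph $G$ contains at least $\rho(G)/(2b)$ edge-disjoint cycles, each with at most $b$ edges.*

## 3 Polynomial algorithm for minor-free graphs

Theorem 1.1 rests on the following bound.

**Lemma 3.1.** *In a $k$-acyclic $K_h$-minor-free colored graph with $m$ edges, any two vertices are joined by at most $(m+k+2)^{O(1)}$ $k$-valid paths. The exponent depends only on $h$.*

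### 3.1 Algorithm assuming Lemma 3.1

**Algorithm 1.** Let $\mathcal P_{-1}$ be the empty family. For $i=0,1,\dots,|C|$:

1. Let $\hat{\mathcal P}_i$ consist of $\emptyset$ and all sets $p\cup\chi(e)$ of size at most $i$, where $p\in\mathcal P_{i-1}$ and $e\in E(G)$.
2. If $G[p]$ contains a cycle for some $p\in\hat{\mathcal P}_i$, output this cycle and stop.
3. Let $\mathcal P_i$ consist of those $p\in\hat{\mathcal P}_i$ for which the forest $G[p]$ contains a path $P$ with $\chi(P)=p$. One-vertex paths are allowed.

If no round outputs a cycle, report that $G$ is a forest.

*Proof of Theorem 1.1.* We show by induction that, whenever it is computed, $\mathcal P_i$ is the family of color sets of $i$-valid paths. Traverse an $i$-valid path or cycle $W$ with $\chi(W)\ne\emptyset$, and let $e$ be the last edge that brings a new color. The part before $e$ is an $(i-1)$-valid path, so $\chi(W)\in\hat{\mathcal P}_i$. This proves the inductive step. It also shows that round $i$ outputs a cycle exactly when an $i$-valid cycle exists, so the output is optimal.

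If round $i$ reaches step 3, then $G$ is $i$-acyclic, and $\mathcal P_i$ has polynomial size by Lemma 3.1. A forest has only quadratically many paths, so every step takes polynomial time. ∎

*Proof of Corollary 1.3.* The minimal cuts of a connected plane multigraph are the cycles of its dual, which proves the first claim.

For Wide Family Hitting, take vertices $v_0,\dots,v_m$, and for each $S\in\mathcal F_i$ add an edge $v_{i-1}v_i$ with color set $S$. This graph is planar and $k$-acyclic. We may assume $k\le|C|$. Compute $\mathcal P_k$, and accept if $G[p]$ connects $v_0$ to $v_m$ for some $p\in\mathcal P_k$. ∎

### 3.2 Proof of Lemma 3.1

Choose an integer $\gamma$ such that $3bz^2(4\alpha^4z^5)^b\le z^\gamma$ for all $z\ge2$, and put $c=\gamma+1$. We may assume $|C|\ge k+1$. For a colored graph $F$ define
$$w(F)=1+\min_{A\subseteq C,\ |A|=k+1}\ \sum_{y\in A}\rho(F-y)^c,\qquad \Phi(F)=\rho(F)\,w(F).$$
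Neither factor of $\Phi$ increases when edges are deleted. Moreover, $\Phi(F)=0$ for a forest and $\Phi(F)\ge1$ otherwise.

#### 3.2.1 Sketch of the Proof

A $k$-valid path survives the deletion of any color other than its own. By double counting, it suffices to show that the relative losses of some fixed power of $\Phi$, summed over all single-color deletions, are at least $k+1$ (Lemma 3.4).

A power of $\rho$ nearly achieves this, because there are many edge-disjoint cycles with at least $k+1$ colors each. It fails when nearly all cycles use nearly the same set $A$ of $k+1$ colors, while each color of $A$ is missed by some cycle. The factor $w$ measures what survives the deletion of one color of $A$. We show that a second color of $A$ usually destroys most of it (Lemma 3.2).

#### 3.2.2 The Most Destructive Colors

Let $G$ be $k$-acyclic, $K_h$-minor-free, and not a forest. All the numbers defined next are preserved by reducing, so we assume that $G$ is reduced. Write
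$$\rho=\rho(G),\quad \rho_y=\rho(G-y),\quad \rho_{xy}=\rho(G-x-y),\quad w=w(G).$$
Let $A$ attain the minimum in $w(G)$. Thus $A$ consists of $k+1$ colors $y$ with the smallest values $\rho_y$. The other colors are called *outer*. Put
$$r(x)=\frac{\Phi(G-x)}{\Phi(G)},\qquad \eta=\sum_{x\notin A}(1-r(x)).$$
We will use that $r(x)\le\rho_x/\rho$ and $r(x)\le w(G-x)/w$. Since every cycle has at least $|A|$ colors, we also have:

$(*)$ *A cycle with at most $j$ outer colors misses at most $j$ colors of $A$.*

**Lemma 3.2.** *There is an integer $\beta=\beta(h)$ such that, for every integer $B\ge2$, the set $R=\{x\in A: r(x)\ge1/B\}$ has size at most $B^\beta\eta$.*

*Proof.* If no cycle has an outer color, then every cycle has all the colors of $A$, and $R$ is empty. Otherwise some outer color $x$ has $\rho_x\le\rho-1$, so $\eta\ge1/\rho$. Put $\tau=8B$ and $D=\tau\eta$. We may assume $|R|>4\tau^2D$, since otherwise we are done.

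Call a path with at least one edge *thin* if it has at most $D$ outer colors and misses at least $|R|/\tau$ colors of $R$. Call a cycle *thin* if it is a union of at most $b$ thin paths.

**Claim 3.3.** *Fewer than $2\tau$ thin paths join any two vertices.*

*Proof of Claim.* The union of two distinct thin paths with the same ends contains a cycle with at most $2D$ outer colors. By $(*)$, at most $2D$ colors of $R$ are missed by both paths. Given $2\tau$ such paths, the number of colors of $R$ missed by at least one of them would be at least $2|R|-\binom{2\tau}{2}2D>|R|$. ∎

For $j\ge1$ let $A_j=\{y\in A:2^{-j}\rho<\rho_y\le2^{1-j}\rho\}$. These sets partition the colors $y\in A$ with $\rho_y>0$. We first set aside a few exceptional colors from each $A_j$, and then bound $\rho_{xy}$ for the others.

*Exceptional colors.* Fix $j$, put $z=2^j\tau$, and take the pieces of Lemma 2.1 for $M=\alpha^2z^2$. A piece has at most $2M$ vertices. By Claim 3.3 it contains at most $4M^2\tau$ thin paths, and hence at most $(4M^2\tau)^b$ thin cycles. Say that $y\in A$ *spoils* a piece if some thin cycle of the piece misses $y$. By $(*)$, each piece is spoiled by at most $bD(4M^2\tau)^b$ colors.

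Call $y\in A_j$ *exceptional* if the pieces that it spoils have more than $\rho/z$ edges in total. As $G$ has at most $3\rho$ edges and $\tau\le z$, the number of exceptional colors in $A_j$ is at most
$$3z\cdot bD(4M^2\tau)^b\le 3bz^2(4\alpha^4z^5)^b\eta\le z^\gamma\eta .$$
Summing over $j$ and using $c=\gamma+1$, we get
$$\sum_{y\text{ exceptional}}\rho_y^c\ \le\ \sum_{j\ge1}(2^j\tau)^\gamma\eta\,(2^{1-j}\rho)^c\ =\ 2^c\tau^\gamma\eta\rho^c. \tag{1}$$

*The other colors.* Let $y\in A_j$ be non-exceptional. Take each piece not spoiled by $y$ and delete its edges that carry $y$. What remains has no thin cycle. While it contains a cycle, repeat the following step.

Observation 2.2, applied to the reduction of what remains of the piece, gives a cycle $Z$ made of at most $b$ threads. One of these threads, $Q$, is not a thin path. Record $Q$ and delete its edges, which lowers the rank of the piece by exactly one.

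Every recorded thread $Q$ has more than $D$ outer colors or misses fewer than $|R|/\tau$ colors of $R$. If $Q$ is a path, this is the definition of not being thin. If $Q=Z$, it follows from $(*)$ and $D<|R|/\tau$.

Let $Q_1,\dots,Q_t$ be all the recorded threads in order, and let $Z_1,\dots,Z_t$ be their cycles. Apply Lemma 2.1 to the edges of $G-y$. The error term is $\rho/z$, and the spoiled pieces have total rank at most $\rho/z$. Therefore
$$t\ge\rho_y-2\rho/z\ge(1-2/\tau)\rho_y .$$

Any color $x$ appears on at most $\rho_y-\rho_{xy}$ recorded threads. To see this, start with $G-y$ and, in increasing order of $i$, delete one edge carrying $x$ from each $Q_i$ that has one. The cycle $Z_i$ is edge-disjoint from $Q_1,\dots,Q_{i-1}$, so it is intact when its turn comes. Hence every deletion lowers the rank.

Put $\sigma_y=\sum_{x\notin A}(\rho_y-\rho_{xy})$. It follows that at most $\sigma_y/D$ recorded threads have more than $D$ outer colors. Each of the others carries at least a $1-1/\tau$ fraction of $R$. So for uniformly random $x\in R$ we have $\mathbb E[\rho_y-\rho_{xy}]\ge(1-1/\tau)(t-\sigma_y/D)$, which gives
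$$\mathbb E[\rho_{xy}]\le 3\rho_y/\tau+\sigma_y/D. \tag{2}$$
This also holds when $\rho_y=0$.

*Combining the bounds.* For every color $x$ we have $w(G-x)\le1+\sum_{y\in A}\rho_y^{c-1}\rho_{xy}$. Applying this to the outer colors yields
$$\sum_{y\in A}\rho_y^{c-1}\sigma_y\le\sum_{x\notin A}\bigl(w-w(G-x)\bigr)\le\eta w .$$
Applying it to a random $x\in R$, and using (1) and (2), yields
$$\frac wB\le\mathbb E[w(G-x)]\le1+2^c\tau^\gamma\eta\rho^c+\frac{3w}{\tau}+\frac{\eta w}{D}.$$
The last two terms sum to $w/(2B)$, and $1\le\eta\rho^c$. Hence $w\le2B(1+2^c\tau^\gamma)\eta\rho^c$.

On the other hand, each $x\in R$ has $\rho_x\ge\rho/B$, so $w\ge|R|(\rho/B)^c$. Thus $|R|\le2B^{c+1}(1+2^c(8B)^\gamma)\eta$, as required. ∎

#### 3.2.3 Finishing the Proof

**Lemma 3.4.** *There is a positive integer $a=a(h)$ such that every $G$ as above satisfies $\sum_{x\in C}(1-r(x)^a)\ge k+1$.*

*Proof.* Put $\delta=1/(2b)$. Choose $a\ge\max(4/\delta,\beta+1)$ such that $(1-\delta/4)^{a-\beta-1}2^{\beta+1}\le1/2$. Let $U=\sum_{x\notin A}(1-r(x)^a)$, so $U\ge\eta$. As $|A|=k+1$, we must show that $\sum_{x\in A}r(x)^a\le U$.

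Group the colors of $A$ by the interval $(2^{-j},2^{1-j}]$ that contains $r(x)$. Lemma 3.2 gives
$$\sum_{x\in A}r(x)^{\beta+1}\le\sum_{j\ge1}2^{j\beta}\eta\,2^{(1-j)(\beta+1)}=2^{\beta+1}\eta .$$
Let $A'=\{x\in A:r(x)>1-\delta/4\}$. By the choice of $a$, we have $\sum_{x\in A\setminus A'}r(x)^a\le\eta/2\le U/2$. It remains to bound the sum over $A'$ by $U/2$, and we may assume that $A'$ is nonempty.

Take the cycles of Observation 2.2, and let $f(x)$ be the fraction of them on which $x$ appears. Then $\sum_{x\in C}f(x)\ge k+1$. As the cycles are edge-disjoint,
$$r(x)\le\rho_x/\rho\le1-\delta f(x).$$
Every $x\in A'$ has $\rho_x/\rho>1-\delta/4$. By the choice of $A$, so does every outer color. All these colors therefore have $f(x)<1/4$, and so $r(x)^a\le\exp(-4f(x))\le1-2f(x)$. Consequently
$$\sum_{x\in A'}r(x)^a\le\sum_{x\in A}(1-f(x))\le\sum_{x\notin A}f(x)\le U/2. \qquad ∎$$

*Proof of Lemma 3.1.* Now $G$ need not be reduced. Fix two vertices, and let $N(G)$ be the number of $k$-valid paths between them. We prove $N(G)\le1+k\Phi(G)^a$ by induction on the number of edges. This is clear for forests.

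Otherwise $q=|\chi(G)|$ exceeds $k$, and every $k$-valid path misses at least $q-k$ colors of $\chi(G)$. Colors outside $\chi(G)$ contribute nothing to the sum in Lemma 3.4. By induction and that lemma,
$$(q-k)N(G)\le\sum_{x\in\chi(G)}N(G-x)\le q+k(q-k-1)\Phi(G)^a\le(q-k)\bigl(1+k\Phi(G)^a\bigr),$$
where the last step uses $\Phi(G)\ge1$. Finally, $\Phi(G)\le m(1+(k+1)m^c)$. ∎

## 4 Hardness for general graphs

The states of a stack form a tree, whose size is exponential in the depth with the alphabet size as base. We construct a much smaller structure that is still a forest as long as few different symbols are used.

**Definition 4.1.** An *$(s,d)$-stack* over an alphabet $\Sigma$ is a set $X$ of *states*, each with a *depth* in $\{0,\dots,d\}$, together with maps $\mathrm{push}_a$ for $a\in\Sigma$, such that:

- some state has depth $0$;
- each $\mathrm{push}_a$ is injective, is defined on all states of depth less than $d$, and raises the depth by one;
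- for every $T\subseteq\Sigma$ with $|T|\le s$, the multigraph $X_T$ is a forest, where $X_T$ has one edge between $x$ and $\mathrm{push}_a(x)$ for every $a\in T$ and every state $x$ of depth less than $d$.

We write $\mathrm{pop}_a$ for the partial inverse of $\mathrm{push}_a$.

**Lemma 4.2.** *For $s,d\ge1$, an $(s,d)$-stack over $\Sigma$ can be constructed deterministically in time $(|\Sigma|^s(2s+1)^d)^{O(1)}$.*

### 4.1 Reduction assuming Lemma 4.2

Consider an instance of Multicolored Clique with $L^2$ classes of size $\Delta$, where $L\ge2$. Any instance can be padded to this form. Its vertices will be our colors. Group the classes into $L$ *levels* of $L$ classes each. A color set *selects* from a level if it has exactly one color in each class of that level.

Let $\Sigma$ consist of the colors and four *port symbols*. Put $d=L(3L+1)$, and fix an $(L+4,d)$-stack $X$ over $\Sigma$.

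A *program* $\Pi$ is a colored graph in which each edge has an orientation and a pair $(\mu_1,\mu_2)$ of operations, one for each of two stacks. An operation is a push, a pop or the identity. Traversing the edge backwards performs the inverse operations.

The *unfolding* $G(\Pi)$ is an undirected colored graph on $V(\Pi)\times X\times X$. Each edge from $u$ to $v$ *lifts* to edges with the same colors, joining $(u,x_1,x_2)$ to $(v,\mu_1(x_1),\mu_2(x_2))$ whenever both values are defined. The lifts of a non-loop edge form a matching. The *height* of a cycle in $G(\Pi)$ is the largest depth of a state on it.

**Lemma 4.3.** *Given a level and a program $\Pi$ with $m$ edges, one can construct in polynomial time a program $\Pi'$ with $O(L\Delta m)$ edges such that the following holds for every color set $S$ with at most $L$ colors in that level.*

*(a) If $G(\Pi')[S]$ has a cycle, then $S$ selects from the level and $G(\Pi)[S]$ has a cycle.*

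*(b) If $S$ selects from the level and $G(\Pi)[S]$ has a cycle of height $H\le d-3L-1$, then $G(\Pi')[S]$ has a cycle of height at most $H+3L+1$.*

*Proof.* We first normalize $\Pi$. Split vertices into paths of uncolored identity edges, so that the maximum degree is at most three. Then subdivide each edge into two edges with its color set, one performing $\mu_1$ and the other $\mu_2$. In the unfolding this only splits vertices into paths, subdivides edges, and adds vertices of degree at most one. So it preserves the color sets and heights for which a cycle exists. Now $\Pi$ has $O(m)$ edges and no loops, and each edge leaves at least one stack untouched.

Replace each edge $e=uv$ by a path $u,u_e,v_e,v$ whose middle edge inherits the colors and operations of $e$. The two other edges are *links*. A *site* is an old vertex or a middle edge. Each link shares a site with at most three other links. So we can greedily assign port symbols to the links in such a way that links at a common site get different symbols.

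Replace each link by a *chain*. The chain starts with an uncolored edge that pushes the port symbol on both stacks, and ends with an uncolored edge that pops it from both. In between are six *phases* in series.

A phase is a series of $L$ bundles of parallel edges, one bundle for each class of the level. The classes come in a fixed order in odd phases and in the reverse order in even phases. For each color $a$ of its class, a bundle has one edge with color set $\{a\}$. This edge pushes or pops $a$ as follows.

| Phase | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Stack 1 | push | push | push | pop | pop | pop |
| Stack 2 | push | push | pop | pop | push | pop |

This defines $\Pi'$.

*Suppose that $S$ selects from the level.* Then each chain becomes a path in $\Pi'[S]$, so it lifts to a union of disjoint paths. On either stack, the pushes and pops along this path cancel like matching parentheses. Hence every complete lift of it has the same pair of states at both ends. A complete lift exists from every pair of states of depth at most $d-3L-1$, which proves (b). A cycle that enters a lift of a chain must traverse the whole chain, so contracting these lifts turns it into a cycle of $G(\Pi)[S]$. This proves (a) in this case.

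*Suppose that $S$ does not select from the level.* We show that $G(\Pi')[S]$ is a forest. Since $S$ has at most $L$ colors in the level, it avoids one of the classes. So every phase loses an entire bundle. Each component $K$ of $\Pi'[S]$ is therefore of one of two types, and we choose a stack for it accordingly.

- $K$ lies within two consecutive phases of a chain. Choose a stack on which both phases push or both phases pop. The table shows that there is one.
- $K$ lies within a site together with the nearest port edge and the nearest phase of each chain at that site. Choose a stack that the site leaves untouched. All these chain edges push when traversed away from the site.

Contract the middle edge, if $K$ has one. At every vertex of $K$, distinct edges leaving that vertex now perform distinct operations on the chosen stack. Indeed, at a site they push distinct port symbols. Elsewhere they push distinct symbols on one side and pop distinct symbols on the other.

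Suppose that a cycle of $G(\Pi')[S]$ lies above $K$. It never uses two lifts of the same edge consecutively, since these form a matching. Record the state of the chosen stack along the cycle, ignoring steps on the middle edge. We obtain a nonempty closed walk in which no operation is immediately followed by its inverse. This walk lies in $X_T$, where $T$ consists of the port symbols and the colors of $S$ in the level. But $|T|\le L+4$, so $X_T$ is a forest and has no such walk. ∎

*Proof of Theorem 1.2.* Let $\Pi_0$ be a ring of $\binom{L^2}{2}$ bundles, one for each pair of classes. For each edge $ab$ of the clique instance between these two classes, the bundle has an edge with color set $\{a,b\}$ and identity operations. The unfolding consists of disjoint copies of $\Pi_0$. Thus, if $S$ selects from all levels, then $G(\Pi_0)[S]$ has a cycle exactly when $S$ is a clique, and in that case it has one of height $0$.

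For $j=1,\dots,L$, obtain $\Pi_j$ by applying Lemma 4.3 to level $j$ and $\Pi_{j-1}$. Give each color of level $j$ the weight $(L+1)^{j-1}$.

**Claim 4.4.** *Let $S$ have weight less than $(L+1)^L$. Then $G(\Pi_L)[S]$ has a cycle if and only if $S$ is a multicolored clique. Moreover, every multicolored clique has weight $(L+1)^L-1$.*

*Proof of Claim.* A multicolored clique has weight $\sum_jL(L+1)^{j-1}=(L+1)^L-1$, and it gives a cycle by $L$ applications of (b).

Conversely, suppose that $G(\Pi_j)[S]$ has a cycle and that the colors of $S$ in levels up to $j$ weigh less than $(L+1)^j$. Then $S$ has at most $L$ colors in level $j$. By (a), it selects from level $j$, and $G(\Pi_{j-1})[S]$ has a cycle. Its colors in lower levels weigh less than $(L+1)^j-L(L+1)^{j-1}=(L+1)^{j-1}$. By downward induction, $S$ selects from all levels and $G(\Pi_0)[S]$ has a cycle. ∎

We turn $G(\Pi_L)$ into an ordinary instance. Replace each color by as many colors as its weight. Split vertices into uncolored paths to get maximum degree three, and then add one new common color to all edges. Finally, subdivide each edge into at least three edges that have one color each and together carry its color set. The result is simple and subcubic. It has a cycle with at most $k=(L+1)^L$ colors if and only if there is a multicolored clique.

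The program $\Pi_L$ has $(L\Delta)^{O(L)}$ edges. By Lemma 4.2, the size $n$ of the instance and the time to construct it are
$$(\Delta L^L)^{O(L)}.$$
For fixed $L$ this is polynomial, but its degree grows with $L$. For the first ETH bound this is enough. Since $\log k/\log\log k=\Theta(L)$, an $f(k)n^{o(\log k/\log\log k)}$ time algorithm would solve Multicolored Clique with $L^2$ classes in time $f'(L)\Delta^{o(L^2)}$.

For the second ETH bound, take a 3-Coloring instance on $N$ vertices and let $L=\lceil(N/\log N)^{1/3}\rceil$. Split the vertices evenly into $L^2$ groups. Form a class from the proper 3-colorings of each group, join compatible colorings, and pad the classes with isolated vertices to size $\Delta=3^{\lceil N/L^2\rceil}$. The construction has size and running time $2^{O(N/L+L^2\log L)}=2^{O(N/L)}$. Also $\log n=O(L^2\log L)$, so $\sqrt{\log n/\log\log n}=O(L)$. Hence running time $n^{o(\sqrt{\log n/\log\log n})}$ would be $2^{o(N)}$.

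For W[1]-hardness the degree of the polynomial must be constant, so we write each clique vertex as a string of $L$ colors. Start from Multicolored Clique with $L\ge3$ classes of size $N$, and put $\Delta=\lceil N^{1/L}\rceil$. Take $L$ levels, each with $L$ classes of $\Delta$ colors. Encode the vertices $v$ of the $j$-th clique class injectively by sets $S_v$ of $L$ colors that select from level $j$.

Let $\Pi_0$ be a ring of $\binom L2$ bundles, with an identity edge of color set $S_u\cup S_v$ for each edge $uv$ between the corresponding clique classes. If $S$ selects from all levels, then $G(\Pi_0)[S]$ has a cycle exactly when $S$ encodes a multicolored clique. The rest of the construction and the proof of Claim 4.4 apply unchanged. As $\Delta^L\le2^LN$, the reduction takes time $L^{O(L^2)}N^{O(1)}$, and $k=(L+1)^L$. This is a parameterized reduction. ∎

The construction also shows, unconditionally, that Lemma 3.1 fails for general graphs. Apply it to a complete $L^2$-partite graph with $\Delta=L^L$. By Claim 4.4 the optimal cycles have $\Delta^{L^2}=n^{\Omega(L)}$ different color sets, and each arises from the color set of a $(k-1)$-valid path by adding one color.

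### 4.2 Proof of Lemma 4.2

A state will consist of a group element and one short hash value for each pushed symbol. The group excludes short cycles, and the hashes exclude long walks. Using $\mathrm{SL}_2(\mathbb F_p)$ to exclude short cycles is classical [10, 14].

Put $\nu=2s+1$, and let $\ell$ be the least integer with $\ell\ge4d$ and $\nu^\ell\ge|\Sigma|^s$. It suffices to work in time $\nu^{O(\ell)}$. Call a word in the letters $a,a^{-1}$, for $a\in\Sigma$, *sparse* if it has length between $1$ and $\ell$, uses at most $s$ symbols, and has no letter adjacent to its inverse. There are at most $|\Sigma|^s\nu^\ell\le\nu^{2\ell}$ sparse words.

#### 4.2.1 Choosing the Group

**Lemma 4.5.** *In time $\nu^{O(\ell)}$ one can construct a group $\Gamma$ with $|\Gamma|<\nu^{10\ell}$ and elements $g_a\in\Gamma$, for $a\in\Sigma$, on which no sparse word evaluates to the identity.*

*Proof.* Take a prime $p$ with $\nu^{3\ell}<p\le2\nu^{3\ell}$, and let $\Gamma=\mathrm{SL}_2(\mathbb F_p)$. For indeterminates $t_a$ put
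$$U(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad V(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad g_a=U(t_a)V(t_a).$$
After merging adjacent factors of the same kind, a sparse word becomes an alternating product of $j$ factors $U(f_i)$ and $V(f_i)$, where $1\le j\le2\ell$. Each $f_i$ is $\pm t_a$, or $t_a-t_b$ with $a\ne b$. The part of degree $j$ in this product is $f_1\cdots f_j$ times a matrix with a single entry $1$ and all other entries $0$. So the product minus the identity has an entry that is a nonzero polynomial of degree at most $2\ell$. This polynomial has at most $3^{2\ell}$ monomials and can be written out.

Fix one such polynomial for each sparse word, and assign values to the $t_a$ one at a time. At each step, at most $2\ell$ values turn a given nonzero polynomial into the zero polynomial. Since $2\ell\nu^{2\ell}<p$, some value keeps all of them nonzero. ∎

#### 4.2.2 Finishing the Proof

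*Proof of Lemma 4.2.* Put $\lambda=\nu^{48}$. We will choose a function $\varphi:\Gamma\times\Sigma\to\{1,\dots,\lambda\}$. A state is a pair $(g,\omega)$, where $g\in\Gamma$ and $\omega$ is a string of length at most $d$ over $\{1,\dots,\lambda\}$. Its depth is $|\omega|$. There are $\nu^{O(\ell)}$ states. For $|\omega|<d$ let
$$\mathrm{push}_a(g,\omega)=\bigl(gg_a,\ \omega\,\varphi(g,a)\bigr).$$
This map is injective. It remains to choose $\varphi$ so that $X_T$ is a forest whenever $|T|\le s$.

View $(g,a)$ as an arc from $g$ to $gg_a$. A start element and a sparse word define a walk along these arcs, in which inverse letters traverse arcs backwards. By Lemma 4.5 the walk visits distinct group elements, so its arcs are distinct.

Match the letters of the word as parentheses, with positive letters opening and inverse letters closing, regardless of their symbols. A *test* consists of a start element and a sparse word of length $\ell$ with at least $\ell/4$ matched pairs. The test *fails* if, for every matched pair, $\varphi$ takes the same value on the two arcs.

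There are fewer than $\nu^{12\ell}$ tests. For uniformly random $\varphi$, each fails with probability at most $\lambda^{-\ell/4}=\nu^{-12\ell}$. So the expected number of failures is less than one. Each failure is a conjunction of equalities on disjoint pairs of variables, so its probability given any partial assignment is easy to compute. The method of conditional expectations therefore finds, in time $\nu^{O(\ell)}$, a function $\varphi$ for which no test fails.

Suppose that $X_T$ has a cycle, where $|T|\le s$. Walk around it for $\ell$ steps, repeating it if necessary. Every state has at most one outgoing and one incoming edge for each symbol, so the walk spells a sparse word.

An unmatched pop removes an entry of the initial string, and an unmatched push leaves an entry in the final string. There are at most $d$ of each, so there are at least $(\ell-2d)/2\ge\ell/4$ matched pairs. In each matched pair the pop removes the very entry that the push appended, so $\varphi$ agrees on their two arcs. This is a failing test, a contradiction. ∎
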